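# Stack-Like Heaps Without Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a heap with constant amortized time per insert and decrease-key, in which deleting an item takes amortized time logarithmic in the number of newer items still present. These bounds are optimal. They remove the iterated-logarithm insertion cost of Haeupler, Hladík, Rozhoň and Tarjan. The heap is comparison-based and runs on a word RAM.

We also give two heaps for pointer machines. The first has the same bounds, except that decrease-key takes inverse-Ackermann time. The second has the weaker working-set bound with constant-time insert and decrease-key, which answers a question of van der Hoog, Iacono, Rotenberg and Rutschmann.

## 1 Introduction

A Fibonacci heap [FT87] performs insert and decrease-key in constant amortized time and delete-min in logarithmic amortized time. The logarithm is necessary in the worst case, but it can be avoided when the deleted items tend to be recent. This paper shows that exploiting recency need not slow down any other operation.

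### 1.1 Stack-like and working-set heaps

There are two standard ways to measure how recent an item is.

**Definition 1.1.** The *age* $a_x$ of an item $x$ is the number of insertions made so far, starting with that of $x$. The *stack size* $s_x$ counts only those of the inserted items that are still in the heap. A heap has the *working-set property* if deleting $x$ takes amortized time $O(1+\log a_x)$. It is *stack-like* if deleting $x$ takes amortized time $O(1+\log s_x)$.

The working-set property goes back to Iacono [Iac00]. Haeupler, Hladík, Rozhoň, Tarjan and Tětek [HHRTT24] combined it with constant-time decrease-key on a word RAM, and used this to make Dijkstra's algorithm universally optimal. On a pointer machine, the best known decrease-key time is $O(\alpha(n))$, due to van der Hoog, Iacono, Rotenberg and Rutschmann [HIRR26]. They ask whether the inverse Ackermann function $\alpha$ is necessary.

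Stack-like heaps were introduced by Elmasry [Elm06]. Elmasry, Farzan and Iacono [EFI12] made deletions cheap at both ends of the insertion order, and asked whether constant-time decrease-key can be added.

The closest work to ours is by Haeupler, Hladík, Rozhoň and Tarjan [HHRT26]. They show that the usual variants of the working-set property are equivalent and that the stack-like property is strictly stronger. For every fixed $k$, they construct a stack-like heap with constant-time decrease-key and insertion time $O(\log^{*(k)} n)$, where $\log^{*(k)}$ denotes $\log^{*\cdots*}$ with $k$ stars. They ask whether this overhead can be brought down to $\alpha(n)$.

### 1.2 Our results

All our data structures are deterministic and access keys only through comparisons.

#### 1.2.1 An optimal stack-like heap

Our main result removes the overhead altogether.

**Theorem 1.2** (Informal version of Theorem 3.1). *On a word RAM, there is a stack-like heap in which insert, decrease-key and find-min take $O(1)$ amortized time.*

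The dependence on $s_x$ is optimal for every profile of stack sizes. Fix integers $1\le\sigma_i\le n-i+1$, insert $n$ items, and call delete-min $n$ times. There are $\prod_i\sigma_i$ key orders in which, for every $i$, the $i$-th deleted item has stack size at most $\sigma_i$. Telling them apart takes at least $\sum_i\log\sigma_i$ comparisons.

#### 1.2.2 Heaps on pointer machines

Unlike the construction of [HHRT26], Theorem 1.2 uses table lookup. Without random access, we prove the following two results.

**Theorem 1.3.** *On a pointer machine, there is a stack-like heap in which insert and find-min take $O(1)$ amortized time and decrease-key takes $O(\alpha(n))$ amortized time.*

**Theorem 1.4.** *On a pointer machine, there is a heap with the working-set property in which insert, find-min and decrease-key take $O(1)$ amortized time.*

Each theorem improves the amortized bounds of [HIRR26], although deletions in that paper have a worst-case bound and ours do not.

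Theorem 1.4 also applies to shortest paths. By [HHRTT24, HRR25], Dijkstra's algorithm with any heap meeting these bounds is universally optimal: on every graph, its time to order the vertices by distance is within a constant factor of the best possible worst case over edge weights. This therefore holds on a pointer machine, without the additive $O(m\,\alpha(m))$ term of [HIRR26].

| Heap | insert | decrease-key | delete |
|---|---|---|---|
| [HHRTT24], word RAM | $O(1)$ | $O(1)$ | $O(1+\log a_x)$ |
| [HIRR26], pointer machine | $O(1)$ | $O(\alpha(n))$ | $O(1+\log a_x)$ |
| [HHRT26] | $O(\log^{*(k)}n)$ | $O(1)$ | $O(1+\log s_x)$ |
| **Theorem 1.2**, word RAM | $O(1)$ | $O(1)$ | $O(1+\log s_x)$ |
| **Theorem 1.3**, pointer machine | $O(1)$ | $O(\alpha(n))$ | $O(1+\log s_x)$ |
| **Theorem 1.4**, pointer machine | $O(1)$ | $O(1)$ | $O(1+\log a_x)$ |

We do not settle whether the bounds of Theorem 1.2 can be attained on a pointer machine, or in the worst case.

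### 1.3 More related work

Rutschmann [Rut26] gives a heap with a stronger deletion guarantee, the unified bound, but without fast decrease-key.

We borrow several ideas.

- Grouping consecutive items into bundles, storing the bundles in heaps of rapidly growing sizes, and gluing two stack-like heaps back to back all follow [HHRT26].
- Keeping the suffix minima of a few heaps in a bit vector is from [HHRTT24]. Handling logarithmic-size subproblems by table lookup is a classical method [GT85].
- Links between positional neighbors also appear, under a different rule, in smooth heaps [KS18].
- Recursions of Ackermann type like that of Section 4.1 appear in [Gab85, HIRR26].
- Section 4.2 follows the outline of [HHRTT24, HIRR26]: meld heaps of increasing age and keep an index of their minima. Our contribution there is a constant-time solution to its two subproblems.

## 2 Technical Overview

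Each round of the recursion in [HHRT26] shrinks the insertion overhead but makes decrease-key slower. Bundling reduces the problem to a small number of the newest items, and for those we need a different idea.

**Older items as parents.** We modify the Fibonacci heap so that *a parent is always older than its children*. A node of rank $r$ has exponentially many descendants in $r$, and now all of them count toward its stack size. Hence the rank of $x$ is $O(\log s_x)$, which is the deletion cost we want.

The price is that two roots of equal rank cannot be linked when the newer one has the smaller key, so many roots may remain. But if no two roots of rank $r$ can be linked, then their order by age is also their order by key, and their minimum is known for free. To add a root to such a sorted row, we compare it with its two neighbors in age. Either it fits, or we have found a legal link. The usual Fibonacci potential pays for this.

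This already gives the optimal number of comparisons. It remains to find the neighbors. For the newest $O(\log n)$ items, rows are bit vectors and table lookup does this in constant time. Every other item has $\log s_x=\Omega(\log\log n)$, so it can afford a simple bundled structure.

**Pointer machines.** Theorem 1.3 comes from a recursion in which the costs of successive levels add up instead of multiplying. For Theorem 1.4, we avoid union-find by letting three short projections of an item's insertion index vote on which heap contains it. We maintain the minima of these heaps in a partition that is refined only after enough insertions have occurred to pay for undoing the refinement.

## 3 A stack-like heap with constant-time insert and decrease-key

**Interface.** As in [HHRT26], the items form a list, and push-left and push-right add an item at either end. An ordinary insertion is a push-left. Thus $s_x$ is the position of $x$ counted from the left, starting at 1. The *deque size* $d_x$ is the smaller of its positions counted from the two ends. A heap is *one-sided* if it has no push-right, and we then write push for push-left. Delete-min is find-min followed by delete.

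**Conventions.** Logarithms are binary. Amortized bounds mean that any sequence of operations starting from empty heaps takes at most the sum of the bounds. Our RAM has words of $O(\log n)$ bits, for $n$ the largest heap size, and needs only addition, subtraction, comparison and indexing.

We use Fibonacci heaps [FT87] with the following guarantees, which also hold on a pointer machine. Find-min takes $O(1)$ time. Insert, meld and decrease-key take $O(1)$ amortized time. Deleting any item from a heap of size $m$ takes $O(1+\log m)$ amortized time. Increase-key is a deletion followed by an insertion.

**Theorem 3.1.** *On a word RAM, there is a heap that supports*

1. *find-min, next, prev, first and last in $O(1)$ worst-case time;*
2. *push-left, push-right and decrease-key in $O(1)$ amortized time;*
3. *delete$(x)$ and increase-key$(x,\cdot)$ in $O(1+\log d_x)$ amortized time.*

Since $d_x\le s_x$, this implies Theorem 1.2. The four list operations are served by a doubly linked list, which all our heaps keep.

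**Roadmap.** Section 3.1 presents the modified Fibonacci heap. Section 3.2 proves a bundling lemma, which we use again in Section 4. Section 3.3 combines the two.

### 3.1 Ordered Fibonacci heaps

In this subsection, items occupy distinct *positions* of a set ordered from left to right. A *step* is one of the following: a key comparison, a constant amount of other work, or an operation on a set of positions or of ranks. The set operations are add, remove, predecessor, successor and minimum.

**Lemma 3.2.** *There is a heap that supports find-min in $O(1)$ steps, insertion at any free position and decrease-key in $O(1)$ amortized steps, and delete$(x)$ and increase-key$(x,\cdot)$ in $O(1+\log s_x)$ amortized steps.*

**Data structure.** The items form a forest. The *rank* of a node is its number of children. Non-roots may be *marked*, and a node is unmarked whenever it becomes a root.

Each root is either *placed* or *loose*, and between operations all roots are placed. *Row $r$* is the set of placed roots of rank $r$, stored as a set of positions. If the row is nonempty, $h_r$ is the key of its leftmost member. We also store a set $R$ of ranks whose rows are nonempty.

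Row $r$ *dominates* row $j$ if $r\ge j$ and $h_r\le h_j$. A loose root $z$ dominates row $j$ if $\operatorname{rank}(z)\ge j$ and $\operatorname{key}(z)\le h_j$. We maintain three invariants.

- **(I1)** Every child lies to the left of its parent, and its key is at least that of its parent.
- **(I2)** Within a row, keys are nondecreasing from left to right.
- **(I3)** $h_r$ is nondecreasing over $r\in R$. Every nonempty row is dominated by a row in $R$ or by a loose root.

Between operations, the leftmost member of row $\min R$ is therefore a minimum item. This gives find-min.

**Subroutines.** A test involving a neighbor that does not exist is treated as false.

- **refresh$(r)$.** Remove $r$ from $R$ if it is present. Stop if row $r$ is empty or is dominated by the successor of $r$ in $R$. Otherwise add $r$ to $R$, and remove its predecessor $j$ in $R$ for as long as $h_j>h_r$.

- **take$(x)$**, for a placed root $x$. Remove $x$ from its row, make it loose, and refresh that row.

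- **place$(x)$**, for a loose root $x$ of rank $r$. Let $u$ and $v$ be the members of row $r$ nearest to $x$ on the left and on the right.
  1. If $\operatorname{key}(v)<\operatorname{key}(x)$: take$(v)$, make $x$ a child of $v$, and place$(v)$.
  2. Otherwise, if $\operatorname{key}(x)<\operatorname{key}(u)$: take$(u)$, make $u$ a child of $x$, and place$(x)$.
  3. Otherwise, add $x$ to row $r$ and refresh$(r)$.

- **detach$(x)$.** If $x$ is a root, take$(x)$. Otherwise let $y$ be its parent.
  1. If $y$ is a root, take$(y)$.
  2. Cut $x$ from $y$, making $x$ a loose root.
  3. If $y$ is an unmarked non-root, mark it. If $y$ was already marked, detach$(y)$.

**Operations.**

- To insert $x$, make it a loose root of rank 0.
- To decrease the key of $x$, detach it and then change the key.
- To delete $x$, detach it and let $r$ be its rank. Discard $x$, make its children loose roots, and refresh rows $0,\dots,r$.

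Each of these ends by placing the loose roots one at a time. Increase-key deletes the item and inserts it again at the same position.

**Claim 3.3.** *The operations maintain (I1)–(I3).*

*Proof.* In both kinds of link, the new parent is to the right of the new child and has the smaller key. A key is decreased only at a loose root. This gives (I1).

A root enters a row only if its key fits between those of its neighbors, and neither its key nor its rank changes while it is placed. This gives (I2). In particular, $h_r$ is the smallest key in row $r$.

For (I3), suppose that $h$ is nondecreasing on $R\setminus\{r\}$ and we call refresh$(r)$. Afterwards $h$ is nondecreasing on $R$. Moreover, row $r$ (if nonempty) and every other former member of $R$ is dominated by a row in $R$. Domination is transitive, so it remains to check the events that can destroy a domination.

- *Taking $x$ from row $r$.* If $h_r$ is unchanged, the refresh preserves everything. Otherwise the key of $x$ is the old $h_r$, so the loose root $x$ dominates the rows that row $r$ used to dominate. The refresh takes care of row $r$ itself, so $x$ is needed only for rows $j<r$. Hence (I3) still holds if $x$ now loses one child. This is the only way in which detach lowers the rank of a loose root.
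- *Linking two loose roots.* The winner has the smaller key and a larger rank than either had before. It dominates every row that either of them dominated.
- *Adding $x$ to row $r$.* The new $h_r$ is at most $\operatorname{key}(x)$ and at most the old $h_r$. So row $r$ dominates every row that $x$ or the old row dominated, and it is then refreshed.
- *Discarding a loose root of rank $r$.* It dominated only rows $j\le r$, and all of these are refreshed.

Creating a loose root, or decreasing its key, destroys no domination. ∎

**Claim 3.4.** *Every item $x$ has rank at most $\log_\varphi s_x$, where $\varphi=(1+\sqrt5)/2$.*

*Proof.* We first repeat the argument of [FT87]. Order the children of a node by the time they were linked to it. Links join roots of equal rank, so the $i$-th child had rank at least $i-1$ when it was linked. It has lost at most one child since, as otherwise it would have been cut.

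The least possible size $S_r$ of a subtree whose root has rank at least $r$ thus satisfies $S_0\ge1$, $S_1\ge 2$ and $S_r\ge 2+\sum_{i=2}^{r}S_{i-2}$. It follows that $S_r\ge\varphi^r$.

By (I1), all proper descendants of $x$ lie to its left. So the subtree of $x$ has at most $s_x$ nodes. ∎

*Proof of Lemma 3.2.* A refresh adds at most one element to $R$, and takes $O(1)$ steps plus $O(1)$ per element removed. With a potential proportional to $|R|$, it takes $O(1)$ amortized steps. The same then holds for take, for each round of place, and for each round of detach.

Now add the potential $c\,(\#\text{roots}+2\,\#\text{marked nodes})$ for a large constant $c$. A round of place that links two roots releases $c$, which pays for that round. Every cut in a detach, other than the first, creates one root and removes one mark. It also releases $c$, which pays for the cut and for the final, non-linking round of placing that root.

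Apart from these, an insertion or a decrease-key does $O(1)$ work and raises the potential by $O(1)$. Deleting an item of rank $r$ additionally creates $r$ roots and performs $r+1$ refreshes. By Claim 3.4, this costs $O(1+\log s_x)$. ∎

**Remark 3.5.** Set operations never look at keys. So Lemma 3.2 already gives the optimal number of key comparisons, at any heap size and in any machine model.

### 3.2 Zones and bundles

We next describe how to build a one-sided heap from one-sided *inner heaps* $H_0,\dots,H_t$. An inner heap may be discarded and replaced by a fresh one, which is created at its first push. Operation counts for $H_i$ are summed over all its incarnations.

**Lemma 3.6.** *Let $t\ge1$, and let $2\le g_1<\dots<g_{t+1}$ be powers of two. There is a one-sided heap for up to $5g_{t+1}$ items in which each $H_i$ holds at most $5g_{i+1}$ elements and find-min takes $O(1)$ time. Its other amortized costs, with absolute constants, are as follows.*

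1. *A decrease-key takes $O(1)$ time and one decrease-key on an inner heap.*
2. *A delete or increase-key on $x$ takes $O(t)$ time and one delete or increase-key on an element of some $H_i$ whose stack size there is at most $s_x$. If $i\ge1$, then $s_x>g_i$ and the operation takes $O(\log g_i)$ further time.*
3. *A total of $p$ pushes take $O(tp)$ time and at most $18p$ pushes on $H_0$. For each $i\ge1$, they also take at most $18p/g_i$ pushes on $H_i$ and at most as many deletions of its leftmost element.*

*Proof.* **Data structure.** We cut the list into consecutive *zones* $Z_0,\dots,Z_t$ from left to right. The items of $Z_0$ are stored in $H_0$. For $i\ge1$, zone $Z_i$ is cut into nonempty *bundles* of at most $g_i$ consecutive items, and each bundle is a Fibonacci heap. The elements of $H_i$ are these bundles, in list order and keyed by their minima.

Each item points to its zone and its bundle. We also store the overall minimum.

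Let $n$ be the number of items and let $n_i=|Z_0|+\dots+|Z_{i-1}|$, so that $n_{t+1}=n$. Between operations, we maintain
$$\min(g_i,n)\le n_i\le 4g_i\qquad(1\le i\le t).\tag{1}$$
An operation changes $n_i$ by at most one before (1) is restored. This gives the size bounds on the inner heaps. Also, if $x\in Z_i$ with $i\ge1$, then $n_i<n$, and so $s_x>n_i\ge g_i$.

**Operations.** A push goes to $H_0$, as does any operation on an item of $Z_0$. For an item in another zone, we apply the operation to its bundle. We then update the bundle's key in $H_i$, or delete the bundle from $H_i$ if it has become empty. Since bundles are nonempty, the stack size of the bundle is at most $s_x$.

After a decrease-key, one comparison updates the overall minimum. After any other update, we check (1), rebuild if necessary, and recompute the minimum. Apart from rebuilding, this takes $O(t)$ time. This proves parts 1 and 2, provided that all rebuilding is charged to part 3.

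**Rebuilding.** Let $i$ be the largest index at which (1) fails. Discard the inner heaps and bundles of $Z_0,\dots,Z_{i-1}$, and let $L$ be the list of their items.

- If $|L|=4g_i+1$, remove the rightmost $g_i$ items of $L$ and push them on $H_i$ as one bundle.
- Otherwise $|L|<g_i$. Repeatedly delete the leftmost bundle of $H_i$ and append its items to $L$, until $|L|\ge2g_i$ or $H_i$ is empty.

In the second case we end with $|L|<3g_i$. If we end with $|L|<2g_i$, then $|L|=n_{i+1}\ge\min(g_{i+1},n)$ and $g_{i+1}\ge2g_i$, so $|L|=n$.

Now split $L$ into new zones $Z_0,\dots,Z_{i-1}$ so that $n_j=\min(2g_j,|L|)$ for $1\le j<i$. For $j\ge 1$, cut $Z_j$ into bundles of $g_j$ items, with at most one smaller bundle. Fill fresh inner heaps by pushing from right to left.

The rebuild takes $O(g_i)$ time, not counting inner heap operations. It leaves $n_j$ unchanged for $j>i$. For every $j\le i$, it establishes
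$$\min(2g_j,n)\le n_j\le3g_j+1.\tag{2}$$

**Counting.** Let $u\le2p$ be the number of pushes and deletions. Condition (2) holds at $j$ initially and after every rebuild of index at least $j$. Rebuilds of smaller index do not affect $n_j$. If $n_j=n$, this stays true until the next rebuild of index at least $j$. So from (2), at least $g_j$ pushes and deletions are needed to violate (1) at $j$.

Hence there are at most $u/g_j$ rebuilds of index $j$, and all rebuilds together take $O(tu)$ time.

There are at most $\sum_{i>j}u/g_i\le2u/g_{j+1}$ rebuilds of index greater than $j$. Each of them gives $Z_j$ at most $4g_{j+1}$ items. For $j\ge1$, the number of pushes on $H_j$ is therefore at most
$$\frac{u}{g_j}+\frac{2u}{g_{j+1}}\cdot\frac{4g_{j+1}}{g_j}=\frac{9u}{g_j}\le\frac{18p}{g_j}.$$
For $H_0$, it is at most $p+8u\le18p$. Finally, each bundle deleted during a rebuild was pushed earlier. ∎

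### 3.3 Assembling the heap

We first show that it suffices to build a one-sided heap of fixed capacity. This is the back-to-back construction of [HHRT26], combined with periodic rebuilding.

**Lemma 3.7.** *Suppose that for every $N$ there is a one-sided heap for up to $N$ items with the following bounds: set-up in $O(N)$ time, find-min in $O(1)$ time, push in $O(1)$ amortized time, and delete and increase-key in $O(1+\log s_x)$ amortized time. Then there is a heap with the bounds of Theorem 3.1, except that decrease-key costs as much as in the given heap for some $N=\Theta(n+1)$.*

*Proof.* We work in epochs. An epoch that starts with $n$ items lasts for $\lfloor n/4\rfloor+1$ pushes and deletions. At its start, split the list evenly and store the halves in two fresh heaps with $N=2n+2$, the right half in mirror image. This takes $O(n+1)$ time, which we charge to the previous epoch. Each operation is passed to the appropriate half.

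Before any operation of the epoch, each half has between $n/4-1/2$ and $3n/4+1/2$ items. An item in the left half thus has position at most $3n/4+1/2$ from the left, and at least $n/4+1/2$ from the right. Its stack size in its half is therefore at most $3d_x$. The right half is symmetric. ∎

*Proof of Theorem 3.1.* We build the heap required by Lemma 3.7, with constant-time decrease-key. We may assume $N\ge2^{32}$. Let $g$ be the largest power of two with $16g\le\log N$.

**A small heap.** Use Lemma 3.2 with positions $0,\dots,8g-1$ to store up to $5g$ items. Ranks lie in the same range. Store the rows and the set $R$ as bit vectors, and keep an array from positions to items.

There are at most $2^{8g}\le\sqrt N$ bit vectors. We can thus tabulate the results of all set operations in $O(\sqrt N\log^2N)=O(N)$ time. Every step of Lemma 3.2 then takes constant time.

Successive pushes use successive positions from right to left. When no position is left, rebuild the heap on the rightmost positions. This takes $O(g)$ time and leaves room for at least $3g$ more pushes. A discarded small heap can be cleared in time linear in its size, so its arrays are allocated only once.

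The small heap therefore has $O(1)$-time push and decrease-key, and $O(1+\log s_x)$-time delete and increase-key.

**A large heap.** Apply Lemma 3.6 with $g_i=2^{2^i}$ and the least $t\ge1$ such that $g_{t+1}\ge N$. Use Fibonacci heaps as inner heaps. Then $H_0$ has constant size. For $i\ge1$, a deletion or increase-key on $H_i$ costs $O(\log(5g_i^2))=O(\log g_i)$.

Since $t=O(\log\log N)$ and $\sum_i(\log g_i)/g_i=O(1)$, this heap has:

- decrease-key in $O(1)$ time;
- push in $O(\log\log N)$ time;
- delete and increase-key in $O(\log s_x+\log\log N)$ time.

These are the bounds of the basic construction in [HHRT26].

**The combination.** Apply Lemma 3.6 once more, with $t=1$, $g_1=g$ and $g_2\ge N$. Let $H_0$ be the small heap and $H_1$ the large heap, which holds at most $N$ bundles.

Decrease-key takes $O(1)$ time. A push takes $O(1+(\log\log N)/g)=O(1)$ time. A delete or increase-key that goes to $H_0$ takes $O(1+\log s_x)$ time. One that goes to $H_1$ takes $O(\log g+\log s_x+\log\log N)$ time. This is $O(\log s_x)$, because in that case $s_x>g=\Theta(\log N)$. ∎

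## 4 Heaps on pointer machines

In this section, memory consists of records with $O(1)$ pointers, bits and keys. Pointers can be followed and tested for equality, and there is no arithmetic.

Our counters have size $O(N)$. They change by one at a time, or are recounted during a rebuild, and are tested only against fixed thresholds. We represent them as pointers into a list of length $O(N)$ that is built during set-up. With this convention, Lemmas 3.6 and 3.7 hold on a pointer machine.

### 4.1 A stack-like heap with inverse-Ackermann decrease-key

Let $A_0(\ell)=2\ell$. For $k\ge1$, let $A_k(\ell)$ be the result of applying $A_{k-1}$ exactly $\ell$ times to $2\ell$. This is a version of Ackermann's function. Up to an additive constant, $\alpha(N)$ is the least $k$ with $2^{A_k(5)}\ge N$.

**Lemma 4.1.** *There is an absolute constant $C$ such that, for all $k\ge0$ and $\ell\ge5$, there is a one-sided heap for up to $5\cdot2^{A_k(\ell)}$ items with $O(1)$-time find-min and the following amortized costs:*

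1. *$C\ell$ for push;*
2. *$C(k+1)$ for decrease-key;*
3. *$C\,(2\max(\ell,\log s_x)-\ell)$ for delete and increase-key.*

*We call it a $(k,\ell)$-heap.*

*Proof.* A $(0,\ell)$-heap is a Fibonacci heap. For $k\ge1$, put $\ell_1=2\ell$ and $\ell_{i+1}=A_{k-1}(\ell_i)\ge2\ell_i$. Apply Lemma 3.6 with $t=\ell$ and $g_i=2^{\ell_i}$. Let $H_0$ be a $(0,\ell)$-heap, and let $H_i$ be a $(k-1,\ell_i)$-heap for $i\ge1$. The capacities are exactly those required, and $\ell_{t+1}=A_k(\ell)$.

Choose an absolute constant $c$ that bounds all work outside $H_1,\dots,H_t$ as follows:

- $c$ per decrease-key;
- $c\ell$ per push, including the $O(\ell)$ cost of creating the heap;
- $c\ell$ per delete or increase-key in $Z_0$;
- $c(\ell+\ell_i)$ per delete or increase-key in $Z_i$, for $i\ge 1$.

Take $c$ large enough that the first three bounds also hold for $(0,\ell)$-heaps. Set $C=3c$ and use induction on $k$.

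A decrease-key costs at most $c+Ck\le C(k+1)$.

A push on $H_i$ and a deletion of its leftmost element each cost at most $C\ell_i$. The $\ell_i$ are distinct and at least 10. So a push costs at most
$$c\ell+36C\sum_{j\ge10}j2^{-j}\le c\ell+C\le C\ell.$$

A delete or increase-key in $Z_0$ costs at most $c\ell$, which is within the bound. In $Z_i$ with $i\ge1$, we have $\log s_x>\ell_i\ge2\ell$. The cost is then at most
$$c(\ell+\ell_i)+C(2\log s_x-\ell_i)\le C(2\log s_x-\ell),$$
since $\ell+\ell_i\le3(\ell_i-\ell)$. ∎

*Proof of Theorem 1.3.* For capacity $N$, use a $(k,5)$-heap with the least sufficient $k$, so that $k+1=O(\alpha(N))$.

At every level of the recursion, zones with $g_i>N$ stay empty, and we omit them. Only polylogarithmically many parameter pairs $(k',\ell')$ then occur. For each pair, we precompute a list of its thresholds and of pointers to the pairs used by its inner heaps. This takes $O(N)$ time in total. Now apply Lemma 3.7. ∎

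### 4.2 A working-set heap with constant-time decrease-key

Suppose for now that fewer than $N=2^L$ insertions are made. Let $T$ be the number of insertions so far, and give the items indices $0,\dots,T-1$ in order of insertion. Number bit positions $1,\dots,L$, starting from the least significant.

The *class* of an item is the highest position in which its index differs from $T$. Class $j$ has at most $2^{j-1}$ items, which we store in a Fibonacci heap $F_j$.

An insertion has *height* $j$ if $j$ is the highest bit that changes when $T$ is incremented. Such an insertion merges classes $1,\dots,j-1$ and the new item into class $j$, which was empty. It leaves the other classes unchanged. Among the first $T$ insertions, at most $T/2^{j-1}$ have height $j$.

As in [HIRR26], two problems remain: finding the class of an item, and finding the class that holds the minimum.

#### 4.2.1 Finding the class of an item

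**Lemma 4.2.** *With $O(N)$ set-up time and $O(1)$ amortized time per insertion, a pointer to the class of any item can be found in $O(1)$ time.*

*Proof.* For $\rho\in\{0,1,2\}$, let $\pi_\rho(\tau)$ be the $L$-bit representation of $\tau$ with all positions congruent to $\rho$ modulo 3 deleted. Build a complete binary trie over these strings, most significant bit first. Label each internal node with a pointer to the class $j$, where $j$ is the original bit position on which the node branches.

In each of the three tries, keep a finger at the leaf $\pi_\rho(T)$. Every other leaf stores the label of its lowest common ancestor with the finger, and the finger leaf stores null. A new item, whose index is $\tau=T$, saves pointers to the three finger leaves before $T$ is incremented.

At any later time, the leaf $\pi_\rho(\tau)$ stores the highest position not congruent to $\rho$ in which $\tau$ and $T$ differ, if there is one. If the item has class $j$, this position is $j$ for both values $\rho\not\equiv j\pmod 3$. So the class is the majority of the three stored pointers.

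Store $T$ as a list of bits. An insertion of height $j$ moves each finger within the subtree of strings that agree with it above position $j$. This subtree has $O(2^{2j/3})$ leaves, and the values stored outside it do not change. We move the finger and relabel the subtree in time linear in its size. The amortized cost is $O\big(\sum_j2^{2j/3}2^{-j}\big)=O(1)$. ∎

#### 4.2.2 Finding the class of the minimum

**Lemma 4.3.** *Values $v_1,\dots,v_L$, initially $\infty$, can be maintained on a pointer machine with $O(L)$ set-up time so that:*

1. *a position of minimum value is found in $O(1)$ time;*
2. *decreasing $v_j$ takes $O(1)$ amortized time;*
3. *changing $v_j$ arbitrarily takes $O(j)$ amortized time.*

*Proof.* **Data structure.** We partition the positions $1,\dots,L$ into a list of intervals called *segments*. Each position points to the record of its segment. A segment $\sigma$ has a Fibonacci heap containing some of its positions, which are *awake*. The other positions are *asleep*. Let $m(\sigma)$ be the smallest value in this heap, or $\infty$ if the heap is empty.

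Initially there is one segment, and all positions are asleep. Between operations, we maintain three invariants.

- **(J1)** If $p$ is asleep and $v_p<\infty$, then $v_{p'}\le v_p$ for some $p'>p$.
- **(J2)** From the second segment onward, $m(\sigma)$ is nondecreasing.
- **(J3)** A segment whose first position is $q$ has at most $2^q$ awake positions.

By (J1), if the minimum is finite, the highest position attaining it is awake. By (J2), the minimum is then found in the heap of the first or second segment.

**Waking and shedding.** To *wake* a sleeping position, insert it into the heap of its segment. If this violates (J3), the segment *sheds* its first position $q$, as follows.

1. Delete $q$ from the heap if it is awake.
2. Hand $q$ to the preceding segment. If $q=1$, create a new first segment with an empty heap for this purpose.
3. Wake $q$ in its new segment.

The shedding segment had more than $2^q$ positions, so it stays nonempty. It satisfies (J3) again, since its bound has doubled. A shed costs $O(q)$ time plus one wake.

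**Retiring.** Suppose that a segment $\sigma$ other than the first has a successor $\sigma^+$ with $m(\sigma)>m(\sigma^+)$. We *retire* $\sigma$: put its positions to sleep, destroy its heap, and let the preceding segment absorb its interval. This preserves (J1), because $\sigma^+$ contains a higher position of smaller value.

The merged segment keeps the *heap* of the predecessor but uses the *record* of $\sigma$. Only the positions of the predecessor then need new pointers. If $\sigma$ starts at $q$, retiring it thus takes time $O(q)$ plus time linear in the size of its heap.

**Operations.** To decrease $v_j$, perform a decrease-key if $j$ is awake, and wake $j$ otherwise.

To change $v_j$ arbitrarily, first delete $j$ from its heap if it is awake. By (J3), this takes $O(j)$ time. Then set the new value and wake every sleeping position in $1,\dots,j$.

Both operations preserve (J1). In the second, all positions up to $j$ end up awake, and the condition for a position $p>j$ does not involve $v_j$.

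Finally, retire segments until (J2) holds. A violation can appear only next to a segment that was modified. A work list of such segments finds all violations with $O(1)$ extra time per modification.

**Analysis.** Every heap $K$ is created for a segment starting at position 1. The start of its segment changes only when $K$ sheds, and then it grows by one. Suppose $K$ receives $I_K$ insertions and sheds $e_K$ times in its lifetime. If $e_K\ge1$, then at its last shed it held more than $2^{e_K}$ elements. Hence
$$I_K>2^{e_K}\ge2e_K.$$

The sheds of $K$ therefore take $O(e_K^2)=O(I_K)$ time, excluding the wakes they trigger. If $K$ is retired, its segment starts at $e_K+1$, so the retirement also takes $O(I_K)$ time.

Let $W$ be the number of wakes requested directly by the operations. There is at most one per decrease and at most $j$ per arbitrary change of $v_j$. Every other insertion is caused by a shed, so
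$$\sum_KI_K\le W+\sum_Ke_K\le W+\tfrac12\sum_KI_K.$$
Thus $\sum_KI_K\le2W$, and all waking, shedding and retiring takes $O(W)$ time. ∎

#### 4.2.3 Heap operations

*Proof of Theorem 1.4.* Use Lemma 4.3 with $v_j$ equal to the minimum of $F_j$, or $\infty$ if $F_j$ is empty. This gives find-min in $O(1)$ time.

For decrease-key, find the class $j$ by Lemma 4.2, decrease the key in $F_j$, and decrease $v_j$ if needed. This takes $O(1)$ amortized time.

An insertion of height $j$ performs $O(j)$ melds and changes $v_1,\dots,v_j$, which costs $O(j^2)$. Since $\sum_jj^22^{-j}$ converges, this is $O(1)$ amortized.

To delete an item $x$ of class $j$, delete it from $F_j$ and change $v_j$. This costs $O(j)$, which is $O(\log a_x)$ if $a_x\ge2^{j/2}$.

Suppose instead that $a_x<2^{j/2}$, and let $\tau$ be the index of $x$. Since $x$ has class $j$, some multiple of $2^{j-1}$ lies in $(\tau,T]$. Also $T-\tau\le a_x$. So $\tau$ lies less than $2^{j/2}$ below a positive multiple of $2^{j-1}$ that is at most $T$. In a sequence with $T^*$ insertions, at most $2^{j/2}\,T^*/2^{j-1}$ items are deleted in this way from class $j$. Their total cost is
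$$O\Big(T^*\sum_jj\,2^{-j/2}\Big)=O(T^*),$$
which we charge to the insertions.

It remains to remove the limit $N$. Start with $N=2$. Whenever $T$ reaches $N-1$, let $n$ be the current number of items and reset $N$ to the least power of two that is at least $2n+2$. Set up a fresh structure and reinsert the items in their original order. The inequality $T-\tau\le a_x$ continues to hold.

The new $N$ is at most twice the old one, and at least $N/2$ new insertions precede the next restart. Restarts therefore add $O(1)$ amortized time per insertion. ∎

## References

**[EFI12]** A. Elmasry, A. Farzan, J. Iacono. A priority queue with the time-finger property. *J. Discrete Algorithms* 16, 2012. See also arXiv:1009.5538.

**[Elm06]** A. Elmasry. A priority queue with the working-set property. *Int. J. Found. Comput. Sci.* 17(6), 2006.

**[FT87]** M. L. Fredman, R. E. Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. *J. ACM* 34(3), 1987.

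**[Gab85]** H. N. Gabow. A scaling algorithm for weighted matching on general graphs. FOCS 1985.

**[GT85]** H. N. Gabow, R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. *J. Comput. Syst. Sci.* 30(2), 1985.

**[HHRT26]** B. Haeupler, R. Hladík, V. Rozhoň, R. E. Tarjan. Heaps and their working sets. arXiv:2607.24621, 2026.

**[HHRTT24]** B. Haeupler, R. Hladík, V. Rozhoň, R. E. Tarjan, J. Tětek. Universal optimality of Dijkstra via beyond-worst-case heaps. FOCS 2024. arXiv:2311.11793.

**[HIRR26]** I. van der Hoog, J. Iacono, E. Rotenberg, D. Rutschmann. Near-optimal working-set heaps and Dijkstra on pointer machines. arXiv:2604.24134, 2026.

**[HRR25]** I. van der Hoog, E. Rotenberg, D. Rutschmann. Simpler universally optimal Dijkstra. ESA 2025.

**[Iac00]** J. Iacono. Improved upper bounds for pairing heaps. SWAT 2000.

**[KS18]** L. Kozma, T. Saranurak. Smooth heaps and a dual view of self-adjusting data structures. STOC 2018.

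**[Rut26]** D. Rutschmann. Sorting under partial information with optimal preprocessing time via unified bound heaps. arXiv:2604.12653, 2026.
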